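\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\uW}{\underline{W}}

\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sing}{SS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
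\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Harish-Chandra bimodules and category $\mathcal{O}$ in type A]{A direct proof of the embedding theorem for Harish-Chandra bimodules over type A rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simental showed that tensoring with the polynomial representation embeds the category of Harish-Chandra bimodules over the rational Cherednik algebra of $S_n$ into category $\cO$, and he determined the simple modules in the image. We give a new proof of this theorem that requires no previous classification of bimodules or of two-sided ideals. The embedding is obtained from a Poincar\'e lemma and Cramer's rule. The simple modules in the image are found by a computation with characters of $S_n$, based on the fact that a Harish-Chandra bimodule acts on the Grothendieck group of category $\cO$ as multiplication by a class function.
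\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The rational Cherednik algebra $H_c$ of the symmetric group, defined by Etingof and Ginzburg in \cite{EG}, is a deformation of $D(\fh)\rtimes S_n$ depending on a parameter $c \in \CC$. Here $n \geq 2$ and $\fh \subseteq \CC^n$ is the reflection representation. As for a semisimple Lie algebra, there is a category $\cO_c$ of $H_c$-modules, \cite{GGOR}. Its standard modules $\Delta_c(\lambda)$ and simple modules $L_c(\lambda)$ are indexed by the partitions of $n$.

There is also a category $\HC(c,c)$ of Harish-Chandra (HC) bimodules, introduced by Berest, Etingof and Ginzburg in \cite{BEG_do} and studied further in \cite{losev_completions, losev_derived, hcbimod}. It consists of the finitely generated bimodules on which the invariant polynomials on $\fh$ and on $\fh^*$ act ad-locally nilpotently. For Lie algebras, the two categories are related by a theorem of Bernstein and Gelfand, \cite[Theorem 5.9]{BG}. The purpose of this paper is to give a simpler proof of its Cherednik counterpart, which is due to Simental. For a parabolic subgroup $W' \subseteq S_n$, write $X_{W'} \subseteq \fh$ and $\overline{\cL}_{W'} \subseteq (\fh \oplus \fh^*)/S_n$ for the loci where the stabilizer contains a conjugate of $W'$.

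\begin{theorem}[Theorem 1.1 in \cite{simental}]\label{thm:main}
Let $c \in \CC \setminus \RR_{<0}$, and let $\Phi_c: \HC(c,c) \to \cO_c$ be the functor $B \mapsto B \otimes_{H_c} \Delta_c(\triv)$.
\begin{enumerate}
\item The functor $\Phi_c$ is exact and fully faithful, and it commutes with parabolic restriction.
\item Every subquotient of a module in the image of $\Phi_c$ lies in the image.
\item The functor $\Phi_c$ respects the filtrations by support: if $B$ has support $\overline{\cL}_{W'}$, then $\Phi_c(B)$ has support $X_{W'}$.
\item The simple modules in the image are the following.
\begin{itemize}
\item[(a)] If $c$ is not a rational number with denominator at most $n$, there is only one, namely $L_c(\triv) = \Delta_c(\triv)$.
\item[(b)] If $c$ is an integer, all simple modules occur, and $\Phi_c$ is an equivalence.
\item[(c)] If $c = r/m > 0$ in lowest terms and $1 < m \leq n$, they are the $L_c(\lambda)$ with $\lambda = \mu + m\nu$, where $\nu$ is a partition and $\mu = ((m-1)^x, y)$ with $x \geq 0$, $0 \leq y < m-1$. Sums and multiples of partitions are taken part by part.
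\end{itemize}
\end{enumerate}
\end{theorem}

One may use $\CC^n$ in place of $\fh$. This tensors $H_c$ with a Weyl algebra and changes neither category.

Let us recall how the theorem is proved in \cite{simental}. Exactness is a result of Losev, \cite[Lemma 3.9]{losev_derived}. Full faithfulness and (2) are checked for $c = r/n$ on the list of indecomposable HC bimodules obtained in \cite[Section 6.5]{hcbimod}. They are then transferred to $c = r/m$ by restriction, using the classification of two-sided ideals, \cite[Theorem 5.8.1]{losev_completions}. Part (3) uses the description of the submodules of $\Delta_c(\triv)$ in \cite{ES}. Part (4) is deduced from the classification of irreducible HC bimodules in \cite[Theorem 8.15]{BEG_do} and \cite[Theorems 1.1 and 6.8]{hcbimod}. The last two theorems carry most of the weight. They rest on an extension theorem for bimodules defined on open subvarieties, on partial KZ functors, and on Wilcox's description \cite{wilcox} of the layers of the support filtration of $\cO_c$.

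We use none of the results just listed. Our inputs are the formal properties of category $\cO$, of HC bimodules and of the restriction functors, together with Theorem \ref{thm:BEG}, which recalls the classification of finite-dimensional simple $H_c$-modules and two standard facts about integral parameters. The proof has three steps.

\begin{itemize}
\item We show that $\bullet \otimes_{H_c} \Delta_c(\triv)$ is exact on a class of bimodules large enough to contain the space of all differential operators from $\Delta_c(\triv)$ to any module. Part (2) follows from this and Cramer's rule, and fullness is then a formal consequence of faithfulness. There is no division into cases according to $c$.
\item We identify $K_0(\cO_c)$ with the group of virtual characters of $S_n$. The Euler element has integer eigenvalues on every restriction of $\Phi_c(B)$, and this alone excludes all the partitions not listed in (4).
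\item We show that the span of the characters $[\Phi_c(B)]$ is closed under pointwise multiplication. In case (c), the characters of quotients of $\Delta_c(\triv)$ generate an algebra whose dimension is the number of listed partitions. Hence all of these partitions occur, and we never have to construct the corresponding bimodules.
\end{itemize}

Several of our tools are borrowed. Lemma \ref{lemma:poincare} combines the Euler homotopy of Dunkl and Opdam, \cite[Section 2]{DO}, with the local Dunkl operators of Bezrukavnikov and Etingof, \cite[Theorem 3.2]{BE}. The use of the Jacobian in Lemma \ref{lemma:cramer} is modeled on Solomon's theorem on invariant differential forms, \cite{solomon}. The numbers $\mult_\beta$ of Section \ref{sect:image} imitate weight multiplicities for $q$-Schur algebras, cf.\ \cite{rouquier}, and Proposition \ref{prop:product} is proved by the usual fixed point argument of equivariant K-theory, cf.\ \cite[Chapter 5]{CG}. The reduction of (4)(b) to $c = 0$ follows \cite{BEG_do}.

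The paper is arranged as follows. Sections \ref{sect:prelim} and \ref{sect:hc} state the known results that we need. In Section \ref{sect:embedding} we prove parts (1)--(3) of Theorem \ref{thm:main}, and in Section \ref{sect:image} we prove part (4).

\section{Rational Cherednik algebras and category $\cO$}\label{sect:prelim}

\subsection{Rational Cherednik algebras}
Throughout, $c \in \CC \setminus \RR_{<0}$. In order to include parabolic subgroups, we let $W$ be any product of symmetric groups. We denote by $\fh$ its reflection representation, so that $\fh^W = 0$, and by $S$ its set of reflections. A reflection $s$ has a root $\alpha_s \in \fh^*$ and a coroot $\alpha_s^\vee \in \fh$, with $\langle \alpha_s^\vee, \alpha_s\rangle = 2$. The algebra $H = H_c(W)$ is the quotient of $T(\fh \oplus \fh^*) \rtimes W$ by the relations
\begin{equation}\label{eqn:relations}
[x,x'] = [y,y'] = 0, \qquad [y,x] = \langle y,x\rangle - c\sum_{s \in S} \langle y, \alpha_s\rangle\langle \alpha_s^\vee, x\rangle s,
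\end{equation}
where $x,x' \in \fh^*$ and $y,y' \in \fh$. Place $\fh$ and $\fh^*$ in filtration degree $1$ and $W$ in degree $0$. Then $\gr H = S(\fh \oplus \fh^*) \rtimes W$, \cite[Theorem 1.3]{EG}, so $H$ is Noetherian and has finite global dimension.

We fix dual bases $x_j$ of $\fh^*$ and $y_j$ of $\fh$, and we write $e, e_- \in \CC W$ for the trivial and the sign idempotents. We normalize the Euler element as
\[
\eu := \sum_j x_jy_j + c\sum_{s \in S}(1-s),
\]
so that $[\eu, x] = x$ and $[\eu, y] = -y$. The central element $\sum_{s}(1-s)$ of $\CC W$ acts on an irreducible representation $V$ by an integer $\kappa_V \geq 0$, which is zero only for $V = \triv$. For the representation $V_\lambda$ of $S_n$, the number $\kappa_\lambda$ is $\binom{n}{2}$ minus the sum of the contents of $\lambda$. In particular, $\kappa_{(n-1,1)} = n$, and $\kappa_\lambda < \kappa_{\lambda'}$ whenever $\lambda$ strictly dominates $\lambda'$.

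\subsection{Category $\cO_c$}
The category $\cO_c = \cO_c(W)$ consists of the finitely generated $H$-modules on which $\fh$ acts locally nilpotently, \cite{GGOR}. Its objects have finite length and are finitely generated over $\CC[\fh]$, so each has a support in $\fh$. For an irreducible representation $V$ of $W$, the standard module $\Delta(V) = H \otimes_{S(\fh)\rtimes W} V = \CC[\fh] \otimes V$ has a unique simple quotient $L(V)$, and these are all the simple objects. We set
\[
P := \Delta(\triv) = \CC[\fh], \qquad A := \CC[\fh]^W.
\]
An element $y \in \fh$ acts on $P$ as the Dunkl operator $\partial_y - c\sum_s \langle y,\alpha_s\rangle\alpha_s^{-1}(1-s)$. On the subspace $A$, this is just $\partial_y$.

We identify $K_0(\cO_c)$ with the group of virtual representations, or virtual characters, of $W$ by setting $[\Delta(V)] = V$. Explicitly,
\begin{equation}\label{eqn:class}
[M] = \sum_k (-1)^k \Tor_k^{\CC[\fh]}(\CC, M),
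\end{equation}
since the right-hand side is additive and takes the correct value on standard modules.

On the part of $\Delta(V)$ of degree $d$, the element $\eu$ acts by $d + c\kappa_V$. Hence every composition factor $L(U)$ of the radical of $\Delta(V)$ satisfies $c(\kappa_U - \kappa_V) \in \ZZ_{>0}$. Inverting the decomposition matrix gives
\begin{equation}\label{eqn:triangular}
[L(V)] = V + \sum_{U} a_U U, \qquad \text{where } a_U \neq 0 \text{ implies } c(\kappa_U - \kappa_V) \in \ZZ_{>0}.
\end{equation}
Because $c \notin \RR_{<0}$, each $U$ with $a_U \neq 0$ has $\kappa_U > \kappa_V$.

Let $\uW = W_b$ be the stabilizer of a point $b \in \fh$. We underline the objects attached to $\uW$ and its own reflection representation. Bezrukavnikov and Etingof defined functors $\Res_{\uW}: \cO_c(W) \to \cO_c(\uW)$ and $\Ind_{\uW}: \cO_c(\uW) \to \cO_c(W)$, which up to isomorphism do not depend on $b$.

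\begin{theorem}\label{thm:BE}
These functors have the following properties.
\begin{enumerate}
\item They are exact, and $\Ind_{\uW}$ is right adjoint to $\Res_{\uW}$, \cite[Proposition 3.9, Theorem 3.10]{BE}.
\item $[\Res_{\uW} M] = [M]|_{\uW}$ and $\Res_{\uW}P \cong \underline{P}$, \cite[Proposition 3.14]{BE}, \cite[Proposition 1.9]{shan}.
\item $\Res_{W_b}M \neq 0$ if and only if $b \in \supp M$. If $N \neq 0$ is finite-dimensional, then $\Ind_{\uW}N$ has support $X_{\uW}$, \cite[Section 3.8]{BE}.
\end{enumerate}
\end{theorem}

We also need the following classical results. Parts (2) and (3) are used only for Theorem \ref{thm:main}(4)(b).

\begin{theorem}\label{thm:BEG}
Let $W = S_n$ with $n \geq 2$, and recall that $c \notin \RR_{<0}$.
\begin{enumerate}
\item The algebra $H_c$ has a finite-dimensional simple module if and only if $c = r/n$ with $\gcd(r,n) = 1$. In that case $L(\triv)$ is the only one, \cite[Theorem 1.2]{BEG_fd}.
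\item If $c \in \ZZ$, then $\cO_c$ is semisimple, \cite[Section 2]{BEG_do}, \cite[Corollary 3.24]{BE}.
\item If $c \in \ZZ$, there is an algebra isomorphism $eH_ce \cong e_-H_{c+1}e_-$ sending $ae$ to $ae_-$ for every $a \in S(\fh^*)^W \cup S(\fh)^W$, \cite[Section 4]{BEG_do}, \cite[Section 4]{BEG_fd}.
\end{enumerate}
\end{theorem}

For a product of symmetric groups, $H$ is a tensor product of the algebras above. So (1) shows that $L(\triv)$ is again the only simple module that can be finite-dimensional.

\section{Harish-Chandra bimodules}\label{sect:hc}

\subsection{Definition and basic properties}

\begin{definition}
An $H$-bimodule $B$ is \emph{Harish-Chandra} if it is finitely generated and $\ad(a): v \mapsto av - va$ is locally nilpotent on $B$ for all $a \in S(\fh^*)^W \cup S(\fh)^W$.
\end{definition}

The regular bimodule is HC. By the Leibniz rule, it follows that for $a$ as above the $\ad(a)$-nilpotent vectors of an arbitrary bimodule form a sub-bimodule.

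\begin{proposition}\label{prop:basic}
Let $B, B'$ be HC bimodules and let $M \in \cO_c$.
\begin{enumerate}
\item $B$ is finitely generated on each side, so its subquotients are HC, \cite[Lemma 3.3]{BEG_do}.
\item For all $k \geq 0$, $\Tor_k^H(B,B')$ is HC and $\Tor_k^H(B,M) \in \cO_c$, \cite[Section 3]{losev_derived}.
\item $\ad(\eu)$ is diagonalizable on $B$, with integer eigenvalues, \cite[Proposition 3.8]{BEG_do}.
\item $B$ has a \emph{good filtration}: an exhaustive bimodule filtration, bounded below, such that $\gr B$ is a finitely generated $\gr H$-bimodule on which the two actions of $S(\fh \oplus \fh^*)^W$ agree, \cite[Section 5.4]{losev_completions}.
\end{enumerate}
\end{proposition}

The reason for (3) is that, up to adding a constant, $\eu$ forms an $\mathfrak{sl}_2$-triple with invariant quadratic forms in $S(\fh^*)$ and $S(\fh)$.

\subsection{Supports and restriction functors}
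The support $\sing(B) \subseteq (\fh \oplus \fh^*)/W$ of a HC bimodule is the support of $\gr B$ for a good filtration. The variety $(\fh \oplus \fh^*)/W$ is the union of the symplectic leaves $\cL_{\uW}$, where $\uW$ is parabolic and $\cL_{\uW}$ is the image of the set of points with stabilizer $\uW$. Note that $\cL_W = \{0\}$. We only need the non-equivariant version of Losev's restriction functor.

\begin{theorem}[Section 3 in \cite{losev_completions}, Section 3.3 in \cite{losev_derived}]\label{thm:losev}
For each parabolic subgroup $\uW$, the restriction functor $B \mapsto B_{\heartsuit}$ from HC $H$-bimodules to HC $\underline{H}$-bimodules satisfies the following.
\begin{enumerate}
\item $B_\heartsuit \neq 0$ if and only if $\sing(B)$ meets $\cL_{\uW}$.
\item There is a natural isomorphism $\Res_{\uW}(B \otimes_H M) \cong B_\heartsuit \otimes_{\underline{H}} \Res_{\uW}M$ for $M \in \cO_c$.
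\end{enumerate}
\end{theorem}

Taking $M = P$ and using Theorem \ref{thm:BE}(2) we obtain, as in \cite{simental},
\begin{equation}\label{eqn:intertwine}
\Res_{\uW}\Phi_c(B) \cong \underline{\Phi}_c(B_\heartsuit).
\end{equation}
This is the compatibility with restriction asserted in Theorem \ref{thm:main}(1).

\section{Harish-Chandra bimodules and category $\cO_c$}\label{sect:embedding}

In this section we prove parts (1)--(3) of Theorem \ref{thm:main}, for any product $W$ of symmetric groups.

\subsection{$\Phi_c$ is exact}\label{subsect:exact}
Inducing the Koszul resolution of the trivial $S(\fh)\rtimes W$-module, we get a projective resolution of $P$. Thus, for a right $H$-module $N$, the groups $\Tor_i^H(N,P)$ are the homology of the complex
\begin{equation}\label{eqn:koszul}
N \otimes_W \Lambda^{\bullet}\fh, \qquad \partial(v \otimes \omega) = \sum_j vy_j \otimes \iota_{x_j}\omega,
\end{equation}
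where $\iota$ denotes contraction. The decomposition $\fh = \CC\alpha_s^\vee \oplus \ker\alpha_s$ gives two identities in $\Lambda^\bullet\fh$:
\begin{equation}\label{eqn:wedge}
(1-s)\iota_{\alpha_s}\omega = 0, \qquad \alpha_s^\vee \wedge \iota_{\alpha_s}\omega = (1-s)\omega.
\end{equation}
We begin with a Poincar\'e lemma.

\begin{lemma}\label{lemma:poincare}
Let $\FF \supseteq \CC$ be an algebraically closed field, and let $N$ be a right $\FF \otimes H$-module on which $\FF[\fh]$ acts locally finitely. Then $\Tor_i^H(N,P) = 0$ for $i > 0$.
\end{lemma}

\begin{proof}
All operators on $N$ are written on the right. Decompose $N = \bigoplus N_b$ into generalized eigenspaces, where $b \in \FF \otimes \fh$. The group $W$ permutes them, so the space \eqref{eqn:koszul} is the direct sum of the spaces $N_b \otimes_{W_b}\Lambda^\bullet\fh$, one for each orbit.

Fix $b$ and put $S_b := S \cap W_b$. If $s \notin S_b$, then $\alpha_s$ is invertible on $N_b$. For $x \in \fh^*$, $y \in \fh$ and $v \in N_b$, define
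\[
v\bar{x} := v(x - x(b)), \qquad v\bar{y} := vy + c\sum_{s \in S \setminus S_b}\langle y,\alpha_s\rangle (v\alpha_s^{-1})(1-s).
\]
From \eqref{eqn:relations} and the relation $xs - sx = \langle\alpha_s^\vee, x\rangle\alpha_s s$ we get
\begin{equation}\label{eqn:local}
(v\bar{y})x - (vx)\bar{y} = v\Big(\langle y,x\rangle - c\sum_{s \in S_b}\langle y,\alpha_s\rangle\langle\alpha_s^\vee,x\rangle s\Big).
\end{equation}
The right-hand side lies in $N_b$. So the map $N_b \to N/N_b$ induced by $\bar{y}$ is $\FF[\fh]$-linear, hence zero, and $\bar{y}$ preserves $N_b$. By the first identity in \eqref{eqn:wedge}, replacing $y_j$ by $\bar{y}_j$ in \eqref{eqn:koszul} does not change $\partial(v \otimes \omega)$. Therefore $N_b \otimes_{W_b}\Lambda^\bullet\fh$ is a subcomplex, and it suffices to show that it is exact in positive degrees.

The maps $x \mapsto \bar{x}$ and $y \mapsto \bar{y}$ are $W_b$-equivariant, so $\sigma(v \otimes \omega) := \sum_j v\bar{x}_j \otimes y_j \wedge \omega$ is a well-defined operator on this subcomplex. For $\omega \in \Lambda^i\fh$, equation \eqref{eqn:local} gives
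\begin{align*}
(\partial\sigma + \sigma\partial)(v \otimes \omega) &= \sum_j v\bar{x}_j\bar{y}_j \otimes \omega + \sum_{j,l} v[\bar{y}_l,\bar{x}_j] \otimes y_j \wedge \iota_{x_l}\omega \\
&= \sum_j v\bar{x}_j\bar{y}_j \otimes \omega + i\,v \otimes \omega - c\sum_{s \in S_b} vs \otimes \alpha_s^\vee \wedge \iota_{\alpha_s}\omega.
\end{align*}
By the second identity in \eqref{eqn:wedge}, this equals $v(\eu_b + i) \otimes \omega$, where
\[
\eu_b := \sum_j \bar{x}_j\bar{y}_j + c\sum_{s \in S_b}(1-s).
\]
The operator $\eu_b$ commutes with $W_b$. It remains to show that $\eu_b + i$ is invertible on $N_b$ for $i > 0$. Indeed, the null-homotopic chain map $\partial\sigma + \sigma\partial$ is then bijective in all positive degrees, and this forces the homology in those degrees to vanish.

Let $F_d \subseteq N_b$ consist of the vectors killed by all monomials of degree $d+1$ in the $\bar{x}_j$. These subspaces exhaust $N_b$. On $F_0$ the operator $\eu_b$ acts as $c\sum_{s \in S_b}(1-s)$, so it satisfies the polynomial $q(t) := \prod_V (t - c\kappa_V)$, where $V$ runs over the irreducible representations of $W_b$. Equation \eqref{eqn:local} implies $[\eu_b,\bar{x}] = \bar{x}$. Hence $q(\eu_b - d)f = fq(\eu_b)$ for any monomial $f$ of degree $d$ in the $\bar{x}_j$, and $q(\eu_b - d)$ maps $F_d$ into $F_{d-1}$. We conclude that $\eu_b$ is locally finite, with eigenvalues in $\ZZ_{\geq 0} + c\ZZ_{\geq 0}$. Since $c \notin \RR_{<0}$, none of them is a negative integer.
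\end{proof}

Let $\cD$ be the abelian category of all $(A,H)$-bimodules on which $\ad(a)$ is locally nilpotent for every $a \in A$. We do not impose finite generation. Every HC bimodule is an object of $\cD$, so the next result shows in particular that $\Phi_c$ is exact.

\begin{proposition}\label{prop:exact}
We have $\Tor_i^H(C,P) = 0$ for all $C \in \cD$ and $i > 0$. Consequently, $\bullet \otimes_H P$ is exact on $\cD$.
\end{proposition}

\begin{proof}
Suppose not, and let $i > 0$ be maximal such that $T := \Tor_i^H(\bullet,P)$ is nonzero on $\cD$. Then $T$ is a left exact $A$-linear functor from $\cD$ to $A$-modules, and it commutes with localization. Choose $C$ with $T(C) \neq 0$ and an associated prime $\fp = (a_1,\dots,a_k)$ of $T(C)$. Let $N$ be the kernel of the morphism $C_\fp \to C_\fp^{\oplus k}$ given by left multiplication by $a_1,\dots,a_k$. By left exactness,
\[
T(N) = \{t \in T(C)_\fp : \fp t = 0\} \neq 0.
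\]
The left action makes $N$ a vector space over the residue field of $\fp$. Extend scalars to an algebraic closure $\FF$ of this field. We obtain a right $\FF \otimes H$-module $N_\FF$ with $T(N_\FF) \neq 0$, on which each $a \in A$ acts from the right as a scalar plus a locally nilpotent operator. Since $A$ is finitely generated and $\CC[\fh]$ is finite over $A$, the action of $\FF[\fh]$ on $N_\FF$ is locally finite. This contradicts Lemma \ref{lemma:poincare}.
\end{proof}

\subsection{The image of $\Phi_c$ is closed under subquotients}\label{subsect:subquotients}
For an $H$-module $M$, let $\Diff(P,M) \subseteq \Hom_\CC(P,M)$ be the sub-bimodule of maps that are $\ad(a)$-nilpotent for every $a \in A$. These are the differential operators between the $A$-modules $P$ and $M$. By definition, $\Diff(P,M) \in \cD$.

\begin{lemma}\label{lemma:cramer}
The evaluation map $\Diff(P,M) \otimes_H P \to M$ is injective.
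\end{lemma}

\begin{proof}
Every element of the source has the form $\varphi \otimes 1$. Assume that $\varphi(1) = 0$. Write $A$ as a polynomial ring in basic invariants $f_k$. The restriction $\varphi|_A$ is a differential operator without constant term, so
\[
\varphi|_A = \sum_k \varphi_k \circ \frac{\partial}{\partial f_k}
\]
for some differential operators $\varphi_k: A \to M$.

For $a \in A \subseteq P$ we have $y_ja = \partial a/\partial x_j = \sum_k (\partial f_k/\partial x_j)(\partial a/\partial f_k)$. Put $\delta := \det(\partial f_k/\partial x_j)$. Cramer's rule gives polynomials $g_{kj} \in P$, independent of $a$, such that
\[
\delta\,\frac{\partial a}{\partial f_k} = \sum_j g_{kj}\,y_ja.
\]
The anti-invariant polynomials form the space $\delta A$, so $\pi := \delta^{-1}e_-$ is an $A$-linear map $P \to A$ with $\pi(\delta) = 1$. Applying it, we get $\partial a/\partial f_k = \sum_j \pi(g_{kj}\,y_ja)$. Now set $\psi_j := \sum_k \varphi_k \circ \pi \circ g_{kj} \in \Diff(P,M)$. The maps $\varphi$ and $\sum_j \psi_jy_j$ agree on $A = eP$, and therefore
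\[
\varphi \otimes 1 = \varphi e \otimes 1 = \sum_j \psi_jy_je \otimes 1 = \sum_j \psi_j \otimes y_j1 = 0. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sub}
Let $B$ be a HC bimodule. Every submodule $N \subseteq \Phi_c(B)$ equals $\Phi_c(B')$ for a sub-bimodule $B' \subseteq B$, and then $\Phi_c(B)/N \cong \Phi_c(B/B')$.
\end{proposition}

\begin{proof}
Put $M := \Phi_c(B)/N$. The projection $B \otimes_H P \to M$ is adjoint to a bimodule map $B \to \Hom_\CC(P,M)$, whose image lies in $\Diff(P,M)$. Let $B'$ be its kernel. The projection factors as
\[
\Phi_c(B) \longrightarrow \Phi_c(B/B') \longrightarrow \Diff(P,M) \otimes_H P \longrightarrow M.
\]
The second map is injective by Proposition \ref{prop:exact}, and the third by Lemma \ref{lemma:cramer}. So $N$ is the kernel of the first map, which is $\Phi_c(B')$.
\end{proof}

This proves Theorem \ref{thm:main}(2).

\begin{remark}
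Sections \ref{subsect:exact} and \ref{subsect:subquotients} apply without change to any finite Coxeter group with a constant parameter $c \notin \RR_{<0}$. Type $A$ is first needed in the next lemma.
\end{remark}

\subsection{$\Phi_c$ is faithful}

\begin{lemma}\label{lemma:faithful}
If $B$ is a HC bimodule and $\Phi_c(B) = 0$, then $B = 0$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. By \eqref{eqn:intertwine} and the inductive hypothesis, $B_\heartsuit = 0$ for every proper parabolic subgroup. By Theorem \ref{thm:losev}(1) we get $\sing(B) \subseteq \{0\}$, so $B$ is finite-dimensional. The right action on $B$ makes $B^*$ a left $H$-module, and $\Hom_H(P,B^*) = (B \otimes_H P)^* = 0$. If $B^*$ were nonzero, it would contain a finite-dimensional simple module. That module would be the quotient $L(\triv)$ of $P$ by Theorem \ref{thm:BEG}(1), a contradiction.
\end{proof}

Being exact, $\Phi_c$ is therefore faithful and reflects isomorphisms.

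\subsection{$\Phi_c$ is full}
Let $f: \Phi_c(B_1) \to \Phi_c(B_2)$ be a homomorphism. By Proposition \ref{prop:sub}, its graph is $\Phi_c(B')$ for a sub-bimodule $B' \subseteq B_1 \oplus B_2$. Let $\pi_1,\pi_2$ be the projections of $B'$ to $B_1,B_2$. Since $\Phi_c(\pi_1)$ is an isomorphism, so is $\pi_1$, and $f = \Phi_c(\pi_2\pi_1^{-1})$. This completes the proof of Theorem \ref{thm:main}(1). Together with Proposition \ref{prop:sub}, it shows that $\Phi_c$ gives a bijection between the isomorphism classes of simple HC bimodules and those of simple modules in its image.

\subsection{$\Phi_c$ preserves supports}
Let $b \in \fh$ and $\uW = W_b$. By Theorem \ref{thm:BE}(3), equation \eqref{eqn:intertwine}, Lemma \ref{lemma:faithful} for $\uW$, and Theorem \ref{thm:losev}(1),
\[
b \in \supp\Phi_c(B) \iff \underline{\Phi}_c(B_\heartsuit) \neq 0 \iff B_\heartsuit \neq 0 \iff \sing(B) \cap \cL_{W_b} \neq \emptyset.
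\]
If $\sing(B) = \overline{\cL}_{W'}$, the last condition says that $b \in X_{W'}$. This proves Theorem \ref{thm:main}(3).

\section{The simple modules in the image}\label{sect:image}

From now on $W = S_n$. Until Section \ref{subsect:integral} we assume that $c \notin \ZZ$. In case (c) of Theorem \ref{thm:main}(4), $m$ is the denominator of $c$. In case (a) we put $m := n+1$. In both cases $m \geq 2$, and for $1 \leq d \leq n$ we have $cd \in \ZZ$ if and only if $m$ divides $d$.

Let $\Pi$ be the set of partitions $\nu$ with $m|\nu| \leq n$, including the empty one. For $\nu \in \Pi$, there is a unique partition $\mu = ((m-1)^x,y)$ of $n - m|\nu|$ with $0 \leq y < m-1$, and we set
\[
\lambda(\nu) := \mu + m\nu.
\]
Our goal is to show that the simple modules in the image of $\Phi_c$ are the $L(\lambda(\nu))$, $\nu \in \Pi$.

\subsection{A necessary condition}
Let $\beta$ be a sequence of nonnegative integers with sum $n$, and let $S_\beta$ be the corresponding Young subgroup. For $M \in \cO_c$, define
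\[
\mult_\beta(M) := \big\langle [M]|_{S_\beta}, \triv\big\rangle = \big\langle [\Res_{S_\beta}M], \triv \big\rangle.
\]
This integer does not depend on the order of the entries of $\beta$.

\begin{lemma}\label{lemma:floor}
If $M = \Phi_c(B)$, then $\mult_\beta(M)$ depends only on the numbers $\lfloor \beta_j/m\rfloor$.
\end{lemma}

\begin{proof}
Let $\beta = (d,\gamma)$, where $d \geq 2$ is not divisible by $m$. We claim that $\mult_{(d-1,1,\gamma)}(M) = \mult_{(d,\gamma)}(M)$. By Frobenius reciprocity, the difference of these numbers is the coefficient in $[\Res_{S_\beta}M]$ of the representation $U := V_{(d-1,1)} \boxtimes \triv$ of $S_d \times S_\gamma$.

By \eqref{eqn:intertwine}, $\Res_{S_\beta}M = B_\heartsuit \otimes_{\underline{H}}\underline{P}$. On this module $\underline{\eu}(v \otimes 1) = [\underline{\eu},v] \otimes 1$, so $\underline{\eu}$ has integer eigenvalues by Proposition \ref{prop:basic}(3). Thus $c\kappa_V \in \ZZ$ for each composition factor $\underline{L}(V)$. By \eqref{eqn:triangular}, the same holds for each $V$ with a nonzero coefficient in $[\Res_{S_\beta}M]$. But $c\kappa_U = cd \notin \ZZ$, and the claim follows.

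Applying the claim repeatedly, we can replace each entry $\beta_j$ by $m\lfloor\beta_j/m\rfloor$ and a string of ones without changing $\mult_\beta(M)$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $L(\lambda)$ lies in the image of $\Phi_c$, then $\lambda = \lambda(\nu)$ for some $\nu \in \Pi$.
\end{proposition}

\begin{proof}
By Young's rule, for partitions $\beta$ and $\eta$ of $n$ the representation $V_\eta$ has nonzero $S_\beta$-invariants only if $\eta$ dominates $\beta$, and the invariants are one-dimensional if $\eta = \beta$. Suppose that $\beta$ dominates $\lambda$. Then any $\eta$ dominating $\beta$ has $\kappa_\eta \leq \kappa_\lambda$, so only the leading term $V_\lambda$ of \eqref{eqn:triangular} can contribute to $\mult_\beta(L(\lambda))$. Hence this number is $1$ if $\beta = \lambda$, and $0$ otherwise.

Now put $\nu_j := \lfloor\lambda_j/m\rfloor$. Then $\nu \in \Pi$, and we take $\beta := \lambda(\nu) = \mu + m\nu$. The remainders $\lambda_j - m\nu_j$ are at most $m-1$ and add up to $|\mu|$, so their partial sums are bounded by those of $\mu$. In other words, $\beta$ dominates $\lambda$. On the other hand $\lfloor\beta_j/m\rfloor = \nu_j$, so Lemma \ref{lemma:floor} gives $\mult_\beta(L(\lambda)) = \mult_\lambda(L(\lambda)) = 1$. Therefore $\beta = \lambda$.
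\end{proof}

\subsection{Tensor products and characters}
Let $\cR$ be the $\CC$-span of the characters $[\Phi_c(B)]$ in the space of class functions on $S_n$. By Theorem \ref{thm:main}(2), the dimension of $\cR$ is the number of simple modules in the image of $\Phi_c$. We bound this dimension from below by showing that $\cR$ is an algebra.

\begin{proposition}\label{prop:product}
For a HC bimodule $B$ and $M \in \cO_c$, we have
\[
\sum_k (-1)^k[\Tor_k^H(B,M)] = [\Phi_c(B)]\cdot[M],
\]
where the right-hand side is the pointwise product of class functions.
\end{proposition}

\begin{proof}
The left-hand side is additive in $M$, so we may take $M = \Delta(V)$. Denote it by $T(V)$. By Proposition \ref{prop:exact}, $T(\triv) = [\Phi_c(B)]$.

Regard $B$ as a module over the polynomial ring $R := S(\fh^*) \otimes S(\fh)$, with the first factor acting on the left and the second on the right. This module is equivariant for $W \times W$, acting by $(g,g')v = gv(g')^{-1}$. Choose a good filtration on $B$ and put $X := \fh \times \fh^*$. Then $\gr B$ is a $W \times W$-equivariant coherent sheaf on $X \times X$, supported on $Y := \{(z,wz) : z \in X, w \in W\}$. Viewing it as an $R$-module amounts to pushing it forward along
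\[
q: X \times X \to \fh \times \fh^*, \qquad ((b,\xi),(b',\xi')) \mapsto (b,\xi').
\]
The restriction of $q$ to $Y$ is finite, so $\gr B$ is finitely generated over $R$. The Koszul complex of $\gr B$ thus has finite-dimensional homology. It is the associated graded of the Koszul complex of $B$, so we have an equality of virtual representations of $W \times W$:
\[
E := \sum_k (-1)^k\Tor_k^R(B,\CC) = \sum_k (-1)^k\Tor_k^R(\gr B,\CC).
\]
We have $\Tor_k^H(B,\Delta(V)) = \Tor_k^{S(\fh)}(B,\CC) \otimes_W V$, and so \eqref{eqn:class} gives $T(V) = E \otimes_W V$. In terms of characters,
\[
T(V)(g) = \frac{1}{|W|}\sum_{g' \in W}E(g,g')V(g').
\]
It is enough to show that $E(g,g') = 0$ unless $g$ and $g'$ are conjugate, since then $T(V)(g) = T(\triv)(g)V(g)$.

Suppose that $E(g,g') \neq 0$. Choose $b \in \fh$ such that two coordinates of $b$ are equal exactly when their indices lie in the same cycle of $g$. Choose $\xi' \in \fh^*$ in the same way for $g'$. Then $(g,g')$ fixes $(b,\xi')$. The graded $R$-module $\gr B$ has a finite equivariant resolution by modules $R \otimes U_k$, with $U_k$ finite-dimensional. Computing with it, we see that the trace of $(g,g')$ on
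\[
\sum_k(-1)^k\Tor_k^R(\gr B,\CC_{(b,\xi')})
\]
equals its trace on $\sum_k(-1)^kU_k = E$, and so it is nonzero. Each of these Tor groups is a finite-dimensional $\CC[X \times X]$-module. It is therefore a direct sum of pieces indexed by the points of $Y \cap q^{-1}(b,\xi')$, and $(g,g')$ permutes the pieces accordingly. Hence $(g,g')$ fixes one of these points, say $(z,wz)$.

Both $g$ and $w^{-1}g'w$ then fix $z$. So $w^{-1}g'w$ fixes $b$, and $wgw^{-1}$ fixes $\xi'$. By the choice of $b$ and $\xi'$, every cycle of $g'$ is contained in a cycle of $wgw^{-1}$, and conversely. Thus $g$ and $g'$ have the same cycle type.
\end{proof}

\begin{corollary}\label{cor:algebra}
The space $\cR$ is a unital subalgebra of the algebra of class functions on $S_n$.
\end{corollary}

\begin{proof}
We have $[\Phi_c(H)] = 1$. Let $B,B'$ be HC bimodules. Proposition \ref{prop:exact} applies to $B'$ and to the HC bimodules $\Tor_k^H(B,B')$. It shows that $\Tor_k^H(B,\Phi_c(B'))$ and $\Phi_c(\Tor_k^H(B,B'))$ are both isomorphic to the $k$-th homology of $B \otimes^L_H B' \otimes^L_H P$. Hence
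\[
[\Phi_c(B)]\cdot[\Phi_c(B')] = \sum_k(-1)^k[\Phi_c(\Tor_k^H(B,B'))] \in \cR. \qedhere
\]
\end{proof}

\subsection{Quotients of the polynomial representation}
For $g \in S_n$, list the cycle lengths of $g$ that are divisible by $m$, with multiplicity, and divide them by $m$. This gives a partition $\nu(g) \in \Pi$. Since $m \geq 2$, fixed points of $g$ do not contribute, so the map $g \mapsto \nu(g)$ is onto $\Pi$.

\begin{lemma}\label{lemma:generators}
Assume that we are in case (c). For every $u \in \CC$, the algebra $\cR$ contains the class function
\[
\chi_u(g) := \prod_{k}(1 - m + mu^k),
\]
where $k$ runs over the parts of $\nu(g)$.
\end{lemma}

\begin{proof}
Let $0 \leq i \leq n/m$ and $\uW := S_m^{\times i}$. The module $\underline{L}(\triv)$ is finite-dimensional by Theorem \ref{thm:BEG}(1). The surjection $\Res_{\uW}P = \underline{P} \to \underline{L}(\triv)$ is adjoint to a map $P \to \Ind_{\uW}\underline{L}(\triv)$, and we let $Q_i$ be the image of this map. The surjection factors through $\Res_{\uW}Q_i$, which is therefore nonzero. By Theorem \ref{thm:BE}(3), the support of $Q_i$ is exactly $X_{\uW}$. So $\Res_{S_\beta}Q_i \neq 0$ if and only if $S_\beta$ contains a conjugate of $\uW$, that is, if and only if $\sum_j\lfloor\beta_j/m\rfloor \geq i$.

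The module $\Res_{S_\beta}Q_i$ is a quotient of the polynomial representation for $S_\beta$. If it is nonzero, the simple module with trivial lowest weight occurs in it exactly once, and by \eqref{eqn:triangular} the other composition factors do not contribute to $\mult_\beta(Q_i)$. Thus
\[
\mult_\beta(Q_i) = \begin{cases} 1 & \text{if } \sum_j\lfloor\beta_j/m\rfloor \geq i, \\ 0 & \text{otherwise.}\end{cases}
\]
Put $Q_i := 0$ for $i > n/m$, and $\chi := \sum_{i \geq 0}u^i([Q_i] - [Q_{i+1}])$. Each $Q_i$ is a quotient of $\Phi_c(H)$, so $\chi \in \cR$. By construction, $\langle\chi|_{S_\beta},\triv\rangle = \prod_j u^{\lfloor\beta_j/m\rfloor}$.

It remains to see that $\chi = \chi_u$. We use symmetric functions in variables $t_1,t_2,\dots$, with the notation of \cite[Chapter I]{macdonald}. The coefficient of $t^\beta$ in the Frobenius characteristic $\sum_\rho \chi(\rho)p_\rho/z_\rho$ is $\langle\chi|_{S_\beta},\triv\rangle$. So this characteristic is the part of degree $n$ of
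\[
\prod_j\sum_{d \geq 0}u^{\lfloor d/m\rfloor}t_j^d = \prod_j\frac{1 - t_j^m}{(1-t_j)(1-ut_j^m)} = \exp\Big(\sum_{d \geq 1}\frac{a_dp_d}{d}\Big) = \sum_\rho \Big(\prod_l a_{\rho_l}\Big)\frac{p_\rho}{z_\rho},
\]
where $a_{mk} = 1 - m + mu^k$, and $a_d = 1$ if $m$ does not divide $d$. Comparing the coefficients of $p_\rho$ finishes the proof.
\end{proof}

\subsection{Cases (a) and (c)}
In case (a), $\Pi$ consists of the empty partition, and $\lambda(\emptyset) = (n)$. By Proposition \ref{prop:necessary}, no simple module other than $L(\triv)$ lies in the image. All composition factors of $P = \Phi_c(H)$ lie in the image, and $L(\triv)$ occurs in $P$ once. Hence $P = L(\triv)$, and (a) is proved.

In case (c), the roots of $1 - m + mu^k$ have absolute value $(1 - 1/m)^{1/k}$, and these numbers are distinct for distinct $k$. So $\chi_u(g)$, as a polynomial in $u$, determines $\nu(g)$. For a generic $u \in \CC$, the function $\chi_u$ thus takes exactly $|\Pi|$ values, and its powers span a space of dimension $|\Pi|$. By Corollary \ref{cor:algebra} and Lemma \ref{lemma:generators}, this space lies in $\cR$. The image of $\Phi_c$ therefore contains at least $|\Pi|$ simple modules. By Proposition \ref{prop:necessary}, these are precisely the $L(\lambda(\nu))$ with $\nu \in \Pi$, and (c) is proved. The count also identifies $\cR$.

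\begin{corollary}
In case (c), $\cR$ is the algebra of all class functions on $S_n$ whose value at $g$ depends only on $\nu(g)$.
\end{corollary}

\subsection{Case (b)}\label{subsect:integral}
Let $c \in \ZZ_{\geq 0}$. The category $\cO_c$ is semisimple and $\Phi_c$ is fully faithful, so it suffices to show that there are as many simple HC bimodules as partitions of $n$.

For $c = 0$ we have $H_0 = D(\fh) \rtimes W$. Given an irreducible representation $V$ of $W$, make $V \otimes H_0$ a bimodule as follows: on the left, $W$ acts diagonally and $D(\fh)$ acts on the second factor; on the right, $H_0$ acts on the second factor. This bimodule is HC, and $\Phi_0(V \otimes H_0) = V \otimes P = \Delta(V)$. So the claim holds for $c = 0$.

For every $c \in \ZZ_{\geq 0}$, the module $\Phi_c(H_c) = P$ is simple. Since $\Phi_c$ is exact and faithful, $H_c$ is a simple algebra. Thus, for $\epsilon \in \{e,e_-\}$, Morita theory shows that $B \mapsto \epsilon B\epsilon$ is a bijection from simple $H_c$-bimodules to simple $\epsilon H_c\epsilon$-bimodules. Moreover, $\epsilon B\epsilon$ generates $B$. So a simple bimodule $B$ is HC if and only if $\ad(a\epsilon)$ is locally nilpotent on $\epsilon B\epsilon$ for all $a \in S(\fh^*)^W \cup S(\fh)^W$. By Theorem \ref{thm:BEG}(3), the number of simple HC bimodules is then the same for $c$ and for $c+1$. This proves (b) and completes the proof of Theorem \ref{thm:main}. \hfill$\square$

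\end{document}
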